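\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{myDef}{Definition}[section]
\newtheorem{myTheorem}[myDef]{Theorem}
\newtheorem{myLemma}[myDef]{Lemma}
\newtheorem{myCorollary}[myDef]{Corollary}

\newcommand{\qed}{\rule{7pt}{7pt}}
\newenvironment{example}{\noindent{\bf Example}\hspace*{1em}}{\bigskip}
\newenvironment{proof}{\noindent{\bf Proof}\hspace*{1em}}{\hfill\qed\bigskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:}\hspace*{1em}}{\hfill\qed\bigskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Dh}{\mathcal{D}}
\newcommand{\Db}{\overline{\mathcal{D}}}
\newcommand{\db}{\bar{\partial}}

\begin{document}

\title{\textbf{Dimension free Bernstein--Markov inequalities in Gauss space and on compact groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
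\maketitle

\begin{abstract}
We show that a polynomial $f$ of degree $d$ in any number of Gaussian variables satisfies
$\Vert\,|\nabla f|\,\Vert_p\leq e\sqrt{2d/p}\,\Vert f\Vert_p$ for all $2\leq p<\infty$. In this range of $p$ this answers a question of Eskenazis and Ivanisvili, and the dependence on both $d$ and $p$ is optimal. The inequality comes from a log-convexity property of the Maurey--Pisier rotation at imaginary angles, which also gives $\Vert Nf\Vert_p\leq 2ed\,\Vert f\Vert_p$ for the number operator $N$.

On the discrete cube we deduce a bound of order $\sqrt d$ for the gradient in all but a dimension free number of coordinates. The method also yields dimension free Bernstein inequalities on all compact connected Lie groups, hence on spheres and tori.
\end{abstract}

\section{\textbf{Introduction and some notation}}

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$ and let $f$ be a polynomial of degree at most $d$ on $\R^n$. We prove (theorem \ref{main}) that
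\begin{equation}\label{BM}
\big\Vert\,|\nabla f|\,\big\Vert_{L^p(\gamma_n)}\leq C\sqrt{\frac dp}\;\Vert f\Vert_{L^p(\gamma_n)},\qquad 2\leq p<\infty,
\end{equation}
where $C$ is a universal constant. For $n=1$ this is a theorem of Freud \cite{F}. Eskenazis and Ivanisvili \cite{EI1} asked whether a bound $C_p\sqrt d$ holds independently of $n$, and they obtained one with $\sqrt d$ replaced by
\[
d^{\,\frac12+\frac1\pi\arctan\frac{|p-2|}{2\sqrt{p-1}}}.
\]
Kosov \cite{K} recently reached the exponent $\frac12$ when $p$ is an even integer, and lowered the exponent for the other values $p\geq4$. To our knowledge the exponent $\frac12$ was not known for any $p>2$ other than the even integers. We do not treat $p<2$.

Inequality (\ref{BM}) is a converse of the Poincar\'e inequality. Ben Efraim and Lust-Piquard \cite{BL} proved $L^p$ Poincar\'e inequalities on the discrete cube and in the CAR algebra, together with reverse inequalities which bound the gradient by a power $\Delta^\beta f$, $\beta\geq\frac12$, of the Laplacian. (On the cube the critical power for $1<p<2$ has since been attained in \cite{XZ} and \cite{JLZZ}.) A bound by $f$ itself needs a restriction on the degree, and the case $p=2$ suggests that $\Delta^{1/2}$ should then cost a factor $\sqrt d$. The Riesz transform inequalities of Meyer \cite{M} and Lust-Piquard \cite{LP} transfer this problem from $\nabla$ to $\Delta^{1/2}$, but do not solve it.

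On the cube we obtain the order $\sqrt d$ for the part of the gradient which involves the coordinates of small influence (theorem \ref{cube}). These are all the coordinates except at most $C_p^d$. For the remaining ones, and in the CAR algebra, we have no new result.

The argument for (\ref{BM}) also applies to a compact connected Lie group, and gives Bernstein inequalities whose constants do not depend on the group (theorem \ref{group}). For Bernstein inequalities on compact manifolds, with constants depending on the manifold, see \cite{IO}.

Let us describe the idea. The Poincar\'e inequalities of Maurey and Pisier \cite{P}, and their discrete versions in \cite{BL}, rest on the fact that $\cos\theta\,X+\sin\theta\,Y$ has the law of $X$ when $X,Y$ are independent with law $\gamma_n$. We give the angle an imaginary value and consider
\[
f(\cosh\theta\,X+i\sinh\theta\,Y).
\]
The $L^p$ norm of this variable does depend on $\theta$. Its variation near $\theta=0$ measures the gradient of $f$, and its growth at infinity measures the degree. We show that the logarithm of this norm is a convex function of $\log\cosh2\theta$ when $p\geq2$. So the first quantity is controlled by the second.

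Formally, the convexity is the Cauchy--Schwarz inequality for $h=f^{p/2}$ and $Nh$, as in the log-convexity method of Agmon and Nirenberg \cite{AN}. If $p$ is not an even integer, $h$ is multivalued and has branch points at the complex zeros of $f$, but its second derivatives remain locally square integrable because $p>2$. The use of non integer powers of holomorphic functions is familiar from the work of Carlen \cite{C} and Gross \cite{G}. The measures which occur below are those of the Segal--Bargmann transforms of Hall \cite{H} and Driver and Hall \cite{DH}, where the case $p=2$ is an exact identity.

\medskip

Polynomials have complex coefficients and are extended to $\C^n$. We write $\Vert\cdot\Vert_p$ for the $L^p$ norm on the probability space under consideration, which is $(\R^n,\gamma_n)$ by default, and
\[
|\nabla f|=\Big(\sum_{j=1}^n|\partial_jf|^2\Big)^{\frac12},\qquad
N=\sum_{j=1}^n\big(x_j\partial_j-\partial_j^2\big).
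\]
If $f=\sum_kf_k$ is the Hermite expansion of $f$, so that $Nf_k=kf_k$, we put $z^Nf=\sum_kz^kf_k$ for $z\in\C$. Mehler's formula reads
\begin{equation}\label{mehler}
z^Nf(x)=\E f(zx+wY),\qquad z^2+w^2=1 .
\end{equation}
It holds for complex $z$ because both sides are polynomials in $z$.

\begin{myTheorem}\label{main}
Let $2\leq p<\infty$, let $n,d\geq1$, and let $f\neq0$ be a polynomial of degree at most $d$ on $\R^n$. Then
\[
\log\big\Vert f(\cosh\theta\,X+i\sinh\theta\,Y)\big\Vert_p
\]
is a convex function of $s=\log\cosh2\theta\in[0,\infty)$, and
\begin{equation}\label{tube}
\big\Vert f(\cosh\theta\,X+i\sinh\theta\,Y)\big\Vert_p\leq(\cosh2\theta)^{\frac d2}\,\Vert f\Vert_p,\qquad\theta\in\R .
\end{equation}
In particular
\begin{enumerate}
\item The Bernstein--Markov inequality holds:
\[
\big\Vert\,|\nabla f|\,\big\Vert_p\leq e\sqrt{\frac{2d}{p}}\;\Vert f\Vert_p .
\]
\item We have
\[
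\int|f|^{p-2}|\nabla f|^2\,d\gamma_n\leq\frac{2d}{p}\int|f|^p\,d\gamma_n .
\]
\item For every $z\in\C$,
\[
\Vert z^Nf\Vert_p\leq\big(|z|^2+|1-z^2|\big)^{\frac d2}\,\Vert f\Vert_p .
\]
\item The number operator satisfies
\[
\Vert Nf\Vert_p\leq2ed\,\Vert f\Vert_p .
\]
\end{enumerate}
\end{myTheorem}

\begin{example}
Let $f=(x_1+ix_2)^d$. If $\zeta=\cosh\theta\,X+i\sinh\theta\,Y$, then $\zeta_1+i\zeta_2$ has the law of $(\cosh2\theta)^{1/2}(X_1+iX_2)$. Hence (\ref{tube}) is an equality for all $\theta$ and $p$. With $a=p/2$ we have $\E|X_1+iX_2|^{2t}=2^t\,\Gamma(1+t)$ and $|\nabla f|=\sqrt2\,d\,|x_1+ix_2|^{d-1}$. So case 2 is an equality too, and
\[
\frac{\Vert\,|\nabla f|\,\Vert_p}{\Vert f\Vert_p}
=d\Big(\frac{\Gamma(1+ad-a)}{\Gamma(1+ad)}\Big)^{\frac1p}
\geq\frac d{\sqrt{1+ad}}\geq\sqrt{\frac dp}.
\]
Since also $Nf=df$, cases 1 and 4 are optimal up to the numerical constants.

The condition $p\geq2$ cannot be dropped in (\ref{tube}). Indeed $|\zeta_1|^2/\cosh2\theta$ is a convex combination of $X_1^2$ and $Y_1^2$. So (\ref{tube}) fails for $f=x_1$, $\theta\neq0$ and $p<2$, by strict concavity of $t^{p/2}$.
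\end{example}

\paragraph*{Organization of the paper}
Section 2 contains two preliminary computations. We prove theorem \ref{main} in section 3 and draw some consequences in section 4. Section 5 deals with the discrete cube, and section 6 with compact groups. The Appendix gives an anisotropic and Hilbert valued form of (\ref{tube}).

\section{\textbf{Preliminaries}}

\subsection{\textbf{A family of Gaussian measures on $\C^n$}}

Let $W=(W_1,\dots,W_n)$ be independent of $X$, with independent complex Gaussian coordinates such that $\E W_j=\E W_j^2=0$ and $\E|W_j|^2=1$. For $s\geq0$ let $\mu_s$ be the law of
\[
\zeta=X+\sqrt{e^s-1}\;W .
\]
Under $\mu_s$ the coordinates are independent centered Gaussian variables with
\begin{equation}\label{cov}
\E\zeta_j^2=1,\qquad\E|\zeta_j|^2=e^s,
\end{equation}
and these properties determine $\mu_s$. In particular $\mu_0=\gamma_n$, and $\cosh\theta\,X+i\sinh\theta\,Y$ has law $\mu_s$ when $e^s=\cosh2\theta$.

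On $\C^n$ the symbols $\partial_j,\db_j$ stand for $\partial/\partial\zeta_j$ and $\partial/\partial\bar\zeta_j$. If $F$ is of class $C^2$, and $F$ and its first two derivatives grow at most polynomially, the heat equation gives
\begin{equation}\label{heat}
\frac d{ds}\int F\,d\mu_s=e^s\int\sum_{j=1}^n\partial_j\db_jF\,d\mu_s,\qquad s\geq0 .
\end{equation}

\subsection{\textbf{The holomorphic number operator}}

Let
\[
\Dh=\sum_{j=1}^n\big(\zeta_j\partial_j-\partial_j^2\big),\qquad
\Db=\sum_{j=1}^n\big(\bar\zeta_j\db_j-\db_j^{\,2}\big).
\]
We let these operators act on the space $\calS$ of all smooth functions on $\C^n$, holomorphic or not, whose derivatives of every order grow at most polynomially. They map $\calS$ into itself.

\begin{myLemma}\label{flow}
For $F\in\calS$ and $s\geq0$,
\begin{equation}\label{flowEq}
\frac d{ds}\int F\,d\mu_s=\int\Dh F\,d\mu_s=\int\Db F\,d\mu_s .
\end{equation}
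\end{myLemma}

\begin{proof}
By (\ref{cov}) and Gaussian integration by parts, every $G\in\calS$ satisfies
\[
\int\zeta_jG\,d\mu_s=\int\partial_jG\,d\mu_s+e^s\int\db_jG\,d\mu_s .
\]
Take $G=\partial_jF$, sum over $j$ and compare with (\ref{heat}). This gives the first equality. Applying it to $\bar F$ and conjugating gives the second.
\end{proof}

\subsection{\textbf{A smoothing of $|w|^p$}}

Let $\partial,\db$ be the complex derivatives in one variable $w\in\C$. Fix a smooth radial probability density $\eta$ supported in the unit disc, and for $0<\varepsilon\leq1$ put
\[
\Phi_\varepsilon(w)=\int_\C|w-\varepsilon v|^p\,\eta(v)\,dv .
\]
The function $\Phi_\varepsilon$ is smooth and positive, its derivatives grow at most polynomially, and
\begin{equation}\label{sandwich}
|w|^p\leq\Phi_\varepsilon(w)\leq(|w|+\varepsilon)^p .
\end{equation}
The next lemma is the place where $p\geq2$ is needed for the convexity.

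\begin{myLemma}\label{psd}
Let $p\geq2$. For all $w\in\C$ and $u_0,u_1,u_2\in\C$,
\[
\sum_{j,k=0}^2u_j\bar u_k\;\partial^j\db^k\Phi_\varepsilon(w)\geq0 .
\]
\end{myLemma}

\begin{proof}
Let $\Phi(w)=|w|^p$, $a=p/2$, and $a_0=1$, $a_1=a$, $a_2=a(a-1)$. For $w\neq0$ and $0\leq j,k\leq2$,
\[
\partial^j\db^k\Phi(w)=a_ja_k\,|w|^p\,w^{-j}\bar w^{-k}.
\]
Therefore
\begin{equation}\label{rankone}
\sum_{j,k=0}^2u_j\bar u_k\;\partial^j\db^k\Phi(w)=|w|^p\,\Big|\sum_{j=0}^2a_ju_jw^{-j}\Big|^2\geq0,\qquad w\neq0 .
\end{equation}
We claim that the pointwise derivatives of $\Phi$ of order at most $4$ are also its derivatives in the sense of distributions on $\C$. For $p=2$ this is clear. Let $p>2$. A derivative of order $m\leq4$ is $O(|w|^{p-m})$, hence locally integrable in the plane. When we integrate by parts outside the disc $|w|\leq r$, the boundary terms involve derivatives of order at most $3$ on a circle of length $2\pi r$. They are $O(r^{p-2})$ and tend to $0$ with $r$. This proves the claim.

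It follows that $\partial^j\db^k\Phi_\varepsilon$ is the convolution of the function $\partial^j\db^k\Phi$ with a probability density. So the lemma follows from (\ref{rankone}).
\end{proof}

\section{\textbf{Proof of the main theorem}}

The two lemmas of this section will serve again in section 6, so we state them on an arbitrary complex manifold. Let $V_0,\dots,V_r$ be holomorphic vector fields, of type $(1,0)$, and let
\[
\Dh=V_0-\sum_{l=1}^rV_l^2,\qquad\Db=\bar V_0-\sum_{l=1}^r\bar V_l^2 .
\]
On $\C^n$ we take $V_0=\sum_j\zeta_j\partial_j$ and $V_l=\partial_l$.

\begin{myLemma}\label{pointwise}
Let $f$ be holomorphic and $p\geq2$. For every real number $c$,
\[
(\Db-c)(\Dh-c)\,(\Phi_\varepsilon\circ f)\geq0 .
\]
\end{myLemma}

\begin{proof}
Consider the holomorphic functions
\[
u_0=-c,\qquad u_1=\Dh f,\qquad u_2=-\sum_{l=1}^r(V_lf)^2 .
\]
Since $V_l\bar f=0$, we have $V_l(\Psi\circ f)=(V_lf)\,(\partial\Psi)\circ f$ for every smooth function $\Psi$ on $\C$. Hence
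\[
(\Dh-c)(\Psi\circ f)=\sum_{j=0}^2u_j\,(\partial^j\Psi)\circ f,
\]
and in the same way
\[
(\Db-c)(\Psi\circ f)=\sum_{k=0}^2\bar u_k\,(\db^k\Psi)\circ f .
\]
The fields $\bar V_l$ annihilate the $u_j$'s, so $\Db$ commutes with multiplication by $u_j$. We get
\[
(\Db-c)(\Dh-c)(\Phi_\varepsilon\circ f)=\sum_{j,k=0}^2u_j\bar u_k\,(\partial^j\db^k\Phi_\varepsilon)\circ f,
\]
which is nonnegative by lemma \ref{psd}.
\end{proof}

\begin{myLemma}\label{convex}
Let $(\mu_s)$ be probability measures indexed by an interval. Assume that (\ref{flowEq}) holds for all $F$ in a space $\calS$ of smooth functions which are integrable for every $\mu_s$, and that $\calS$ is stable under $\Dh$ and $\Db$. Let $p\geq2$ and let $f$ be holomorphic, with $\Phi_\varepsilon\circ f\in\calS$ for $0<\varepsilon\leq1$. Then
\[
I(s)=\int|f|^p\,d\mu_s
\]
is log-convex. If moreover the interval is $[0,\infty)$ and $I(s)\leq Ke^{\kappa s}$ for some constants $K,\kappa$ and all $s$, then
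\[
I(s)\leq e^{\kappa s}I(0),\qquad s\geq0 .
\]
\end{myLemma}

\begin{proof}
Let $F=\Phi_\varepsilon\circ f$ and $I_\varepsilon(s)=\int F\,d\mu_s>0$. Applying (\ref{flowEq}) to $F$ and then to $\Dh F$, we find
\[
I_\varepsilon'=\int\Dh F\,d\mu_s=\int\Db F\,d\mu_s,\qquad
I_\varepsilon''=\int\Db\Dh F\,d\mu_s .
\]
So lemma \ref{pointwise} gives
\[
I_\varepsilon''-2c\,I_\varepsilon'+c^2I_\varepsilon\geq0,\qquad c\in\R .
\]
Thus $(I_\varepsilon')^2\leq I_\varepsilon I_\varepsilon''$, that is, $\log I_\varepsilon$ is convex. By (\ref{sandwich}) and dominated convergence, $I_\varepsilon\to I$ pointwise as $\varepsilon\to0$. Hence $I$ is log-convex.

Under the additional assumption we have, for $0\leq s<S$,
\[
I(s)\leq I(0)^{1-\frac sS}I(S)^{\frac sS}\leq I(0)^{1-\frac sS}K^{\frac sS}e^{\kappa s},
\]
and we let $S\to\infty$.
\end{proof}

\noindent\textbf{Proof of theorem \ref{main}}: By lemma \ref{flow}, the measures of subsection 2.1 satisfy the assumptions of lemma \ref{convex}. This gives the convexity.

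There is a constant $K_f$ such that $|f(\zeta)|\leq K_f(1+|\zeta|)^d$ on $\C^n$. Since
\[
\big|X+\sqrt{e^s-1}\,W\big|\leq e^{s/2}(|X|+|W|),
\]
we get $I(s)\leq Ke^{spd/2}$, where $K$ depends on $f,n,p$ but not on $s$. The second part of lemma \ref{convex} removes this constant:
\begin{equation}\label{growth}
\int|f|^p\,d\mu_s\leq e^{spd/2}\int|f|^p\,d\gamma_n,\qquad s\geq0 .
\end{equation}
This is (\ref{tube}). We shall also use it in the equivalent form
\begin{equation}\label{circular}
\Vert f(X+\sigma W)\Vert_p\leq(1+\sigma^2)^{\frac d2}\,\Vert f\Vert_p,\qquad\sigma\geq0 .
\end{equation}

\paragraph*{Case 1:}
For $x\in\R^n$, Cauchy's formula gives
\[
\sigma\sum_{j=1}^nW_j\,\partial_jf(x)=\frac1{2\pi}\int_0^{2\pi}f(x+\sigma e^{i\varphi}W)\,e^{-i\varphi}\,d\varphi .
\]
The left hand side has the law of $\sigma|\nabla f(x)|\,W_1$, and $e^{i\varphi}W$ has the law of $W$. Since $\E|W_1|^p=\Gamma(1+\frac p2)$, it follows that
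\[
\sigma^p\,\Gamma\big(1+\tfrac p2\big)\,|\nabla f(x)|^p\leq\E|f(x+\sigma W)|^p .
\]
We integrate in $x$ and use (\ref{circular}) with $\sigma^2=1/d$:
\[
\Gamma\big(1+\tfrac p2\big)^{\frac1p}\,\big\Vert\,|\nabla f|\,\big\Vert_p\leq\sqrt{ed}\;\Vert f\Vert_p .
\]
Finally $\Gamma(1+a)\geq(a/e)^a$, so that $\Gamma(1+\frac p2)^{1/p}\geq\sqrt{p/(2e)}$.

\paragraph*{Case 2:}
The function $|f|^p$ is of class $C^2$ on $\C^n$, and
\[
\sum_j\partial_j\db_j|f|^p=\frac{p^2}4\,|f|^{p-2}|\nabla f|^2 .
\]
The two sides of (\ref{growth}) agree at $s=0$. Comparing their derivatives there by means of (\ref{heat}), we obtain
\[
\frac{p^2}4\int|f|^{p-2}|\nabla f|^2\,d\gamma_n\leq\frac{pd}2\int|f|^p\,d\gamma_n .
\]

\paragraph*{Case 3:}
Let $w^2=1-z^2$ and $e^s=|z|^2+|w|^2\geq1$. The vector $zX+wY$ satisfies (\ref{cov}), so its law is $\mu_s$. By (\ref{mehler}), Jensen's inequality and (\ref{growth}),
\[
\Vert z^Nf\Vert_p\leq\Vert f(zX+wY)\Vert_p\leq e^{sd/2}\,\Vert f\Vert_p .
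\]

\paragraph*{Case 4:}
On the circle $|z-1|=r$ we have $|z|^2+|1-z^2|\leq1+4r+2r^2\leq e^{4r}$. Now $Nf$ is the derivative of $z\mapsto z^Nf$ at $z=1$. Cauchy's estimate and case 3 give
\[
\Vert Nf\Vert_p\leq r^{-1}e^{2dr}\,\Vert f\Vert_p,
\]
and we take $r=1/(2d)$. \hfill\qed

\section{\textbf{Applications}}

Throughout this section $2\leq p<\infty$. We begin with higher derivatives. Let
\[
|\nabla^kf|^2=\sum_{j_1,\dots,j_k}|\partial_{j_1}\cdots\partial_{j_k}f|^2 .
\]
Iterating a first order inequality would lose a factor exponential in $k$. Inequality (\ref{tube}) avoids this loss.

\begin{myCorollary}\label{higher}
Let $f$ be a polynomial of degree at most $d$. For $t\geq0$,
\[
\Big\Vert\Big(\sum_{k\geq0}\frac{t^k}{k!}\,|\nabla^kf|^2\Big)^{\frac12}\Big\Vert_p\leq(1+t)^{\frac d2}\,\Vert f\Vert_p .
\]
In particular $\Vert\,|\nabla^kf|\,\Vert_p\leq\sqrt e\;k^{\frac14}\,d^{\frac k2}\,\Vert f\Vert_p$ for $k\geq1$.
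\end{myCorollary}

\begin{proof}
The monomials $W^\alpha$ are orthogonal and $\E|W^\alpha|^2=\alpha!$. So the sum over $k$, evaluated at $x$, equals $\E|f(x+\sqrt t\,W)|^2$. Since $p\geq2$, the first inequality follows from Jensen's inequality and (\ref{circular}). For the second, keep one term, take $t=k/d$ and use $k!\leq e\sqrt k\,(k/e)^k$.
\end{proof}

The next corollary says that the Ornstein--Uhlenbeck semigroup cannot contract a polynomial much faster in $L^p$ than in $L^2$.

\begin{myCorollary}\label{backward}
Let $f$ be a polynomial of degree at most $d$.
\begin{enumerate}
\item For $t\geq0$,
\[
\Vert e^{-tN}f\Vert_p\geq\exp\Big(-\frac{2(p-1)}p\,dt\Big)\,\Vert f\Vert_p .
\]
\item For $0<\beta<1$,
\[
\Vert N^\beta f\Vert_p\leq4\,(2ed)^\beta\,\Vert f\Vert_p .
\]
\end{enumerate}
\end{myCorollary}

\begin{proof}
\begin{enumerate}
\item The polynomial $u=e^{-tN}f$ has degree at most $d$. An integration by parts gives
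\begin{align}
-\frac d{dt}\int|u|^p\,d\gamma_n
&=p\int\Big(|u|^{p-2}|\nabla u|^2+(p-2)|u|^{p-4}\,|\mathrm{Re}(\bar u\nabla u)|^2\Big)d\gamma_n\nonumber\\
&\leq p(p-1)\int|u|^{p-2}|\nabla u|^2\,d\gamma_n .\label{decay}
\end{align}
By case 2 of theorem \ref{main} this is at most $2(p-1)d\int|u|^p\,d\gamma_n$. We integrate in $t$.

\item If $-A$ generates a strongly continuous semigroup of contractions, then $\Vert A^\beta f\Vert\leq4\Vert f\Vert^{1-\beta}\Vert Af\Vert^\beta$ on the domain of $A$ \cite[lemma 5.6]{BL}. We apply this to $A=N$ and use case 4 of theorem \ref{main}.
\end{enumerate}
\end{proof}

Bernstein's dyadic argument now gives an inverse approximation theorem with dimension free constants. For $g\in L^p(\gamma_n)$, let $E_k(g)$ be the distance in $L^p$ from $g$ to the polynomials of degree at most $k$.

\begin{myCorollary}
If the series below converges, then $g$ belongs to the Sobolev space $W^{1,p}(\gamma_n)$ and
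\[
\big\Vert\,|\nabla g|\,\big\Vert_p\leq\frac8{\sqrt p}\sum_{j\geq0}2^{j/2}\,E_{\lfloor2^{j-1}\rfloor}(g).
\]
\end{myCorollary}

\begin{proof}
For $j\geq-1$ let $f_j$ be a best approximation of $g$ of degree at most $\lfloor2^j\rfloor$. Then $f_{-1}$ is constant and $g=f_{-1}+\sum_{j\geq0}(f_j-f_{j-1})$ in $L^p$. The polynomial $f_j-f_{j-1}$ has degree at most $2^j$ and norm at most $2E_{\lfloor2^{j-1}\rfloor}(g)$. Apply case 1 of theorem \ref{main} to each term, and note that $2\sqrt2\,e<8$.
\end{proof}

\section{\textbf{Inequalities on the discrete cube}}

\subsection{The statement}

Let $\Omega_n=\{-1,1\}^n$ with its uniform probability. We identify a function on $\Omega_n$ with the unique polynomial which extends it and is affine in each variable. Its degree is the degree of this polynomial, and $D_j$ is the partial derivative in $x_j$; this is the annihilation operator of \cite{BL}. For $\calJ\subset\{1,\dots,n\}$ let
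\[
N_\calJ=\sum_{j\in\calJ}x_jD_j .
\]
On such polynomials $N_\calJ$ coincides with the Gaussian number operator in the variables of $\calJ$.

The Bernstein--Markov inequalities on $\Omega_n$ proved in \cite{EI2} and \cite{V} involve a power of $d$ larger than $\frac12$ when $p>2$. We show that any excess over $\sqrt d$ can only come from a bounded number of coordinates.

\begin{myTheorem}\label{cube}
For $2\leq p<\infty$ there is $c_p>0$ with the following property. Let $n,d\geq1$, let $f:\Omega_n\to\R$ have degree at most $d$, and let
\[
\calJ=\big\{j:\ \Vert D_jf\Vert_2\leq c_p^d\,\Vert f\Vert_2\big\}.
\]
Then at most $d\,c_p^{-2d}$ coordinates lie outside $\calJ$, and
\[
\Big\Vert\Big(\sum_{j\in\calJ}|D_jf|^2\Big)^{\frac12}\Big\Vert_p\leq10\sqrt d\;\Vert f\Vert_p .
\]
\end{myTheorem}

\subsection{Some lemmas}

Let $\E$ be the expectation on $\Omega_n$. Let $\E'$ be the expectation obtained when the coordinates in $\calJ$ are replaced by independent standard Gaussian variables. The first lemma is a form of the invariance principle of \cite{MOO}.

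\begin{myLemma}\label{lindeberg}
Let $p>2$ and $\kappa=\min(1,p-2)$. Let $g:\Omega_n\to\R$ have degree at most $d$, with $\Vert g\Vert_2\leq1$ and $\Vert D_jg\Vert_2\leq\delta$ for all $j\in\calJ$. Then
\[
\big|\,\E|g|^p-\E'|g|^p\,\big|\leq A_p\,d\,(p-1)^{\frac{pd}2}\,\delta^\kappa,
\]
where $A_p$ depends only on $p$.
\end{myLemma}

\begin{proof}
We replace the coordinates of $\calJ$ one at a time. At the step $j$ we write $g=u+x_jv$, where $u$ and $v=D_jg$ do not depend on $x_j$. The remainder in the second order Taylor expansion of $|u+h|^p$ in $h$ is at most a constant depending on $p$ times
\[
|u|^{p-2-\kappa}|h|^{2+\kappa}+|h|^p .
\]
Bernoulli and Gaussian variables have the same first two moments. So, by H\"older's inequality, this step changes the expectation by at most a constant depending on $p$ times
\[
\Vert u\Vert_p^{p-2-\kappa}\Vert v\Vert_p^{2+\kappa}+\Vert v\Vert_p^p ,
\]
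the norms being computed for the current mixture of Bernoulli and Gaussian variables.

For any such mixture, hypercontractivity gives $\Vert u\Vert_p\leq(p-1)^{d/2}\Vert u\Vert_2$, and likewise for $v$. The $L^2$ norms do not depend on the mixture, and they are at most $1$. Hence the last display is at most $2(p-1)^{pd/2}\delta^\kappa\Vert D_jg\Vert_2^2$. We conclude with $\sum_j\Vert D_jg\Vert_2^2\leq d$.
\end{proof}

The second lemma is the usual reverse Poincar\'e inequality for the semigroup.

\begin{myLemma}\label{bessel}
Let $t>0$ and $T=e^{-tN_\calJ}$. For $g:\Omega_n\to\R$,
\[
(e^{2t}-1)\sum_{j\in\calJ}|D_jTg|^2\leq T(g^2).
\]
\end{myLemma}

\begin{proof}
Fix $x\in\Omega_n$. Then $Tg(x)$ is the mean of $g(y)$, where $y_j=x_j$ for $j\notin\calJ$, and the $y_j$, $j\in\calJ$, are independent signs with means $e^{-t}x_j$. The variables
\[
(1-e^{-2t})^{-\frac12}(y_j-e^{-t}x_j),\qquad j\in\calJ,
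\]
are orthonormal. The coefficient of $g(y)$ on the $j^{th}$ one is
\[
(1-e^{-2t})^{\frac12}\,TD_jg(x)=(e^{2t}-1)^{\frac12}\,D_jTg(x).
\]
So the lemma is Bessel's inequality.
\end{proof}

\subsection{Proof of theorem \ref{cube}}

We may assume $\Vert f\Vert_2=1$, so that $\E|f|^p\geq1$. The bound on the number of coordinates outside $\calJ$ follows from $\sum_j\Vert D_jf\Vert_2^2\leq d$.

Let $t=1/d$ and $g=e^{tN_\calJ}f$. Then $\Vert g\Vert_2\leq e$ and $\Vert D_jg\Vert_2\leq e\Vert D_jf\Vert_2$. If $p>2$ we choose $c_p$ so small that
\[
e^pA_p\,d\,(p-1)^{\frac{pd}2}c_p^{\kappa d}\leq1\qquad\text{for all }d\geq1 .
\]
Lemma \ref{lindeberg}, applied to $f$ and to $g/e$, then gives
\[
\E'|f|^p\leq\E|f|^p+1,\qquad\E|g|^p\leq\E'|g|^p+1 .
\]
If $p=2$ these inequalities hold trivially, and we take $c_2=1$.

We now fix the coordinates outside $\calJ$ and apply case 3 of theorem \ref{main} in the others, with $z=e^t$. Since $2e^{2t}-1\leq e^{4t}$, we get $\E'|g|^p\leq e^{2p}\,\E'|f|^p$. Altogether
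\[
\E|g|^p\leq e^{2p}\big(\E|f|^p+1\big)+1\leq3e^{2p}\,\E|f|^p .
\]
Finally $f=Tg$, and $T$ is a contraction of $L^{p/2}(\Omega_n)$. By lemma \ref{bessel},
\[
\Big\Vert\Big(\sum_{j\in\calJ}|D_jf|^2\Big)^{\frac12}\Big\Vert_p
\leq\sqrt{\frac d2}\,\Vert g\Vert_p\leq\sqrt{\frac32}\,e^2\sqrt d\;\Vert f\Vert_p\leq10\sqrt d\;\Vert f\Vert_p .
\]
\hfill\qed

\paragraph*{Remark}
We do not know whether $\calJ$ can be replaced by $\{1,\dots,n\}$ for every $p>2$. The number operators of the cube and of the CAR algebra do not obey the commutative chain rule used in lemma \ref{pointwise}, and we have no substitute for that lemma there.

\section{\textbf{Inequalities on compact groups}}

\subsection{Notation}

Let $G$ be a compact connected Lie group, with a bi-invariant metric and its Haar probability measure. Let $\xi_1,\dots,\xi_r$ be an orthonormal basis of the Lie algebra $\mathfrak g$ and let $A_1,\dots,A_r$ be the corresponding left invariant vector fields. We put
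\[
|\nabla f|^2=\sum_{l=1}^r|A_lf|^2,\qquad\Delta=-\sum_{l=1}^rA_l^2 .
\]
For $\Lambda>0$, let $\mathcal P_\Lambda$ be the span of the eigenfunctions of $\Delta$ with eigenvalue at most $\Lambda$. By the Peter--Weyl theorem, $\mathcal P_\Lambda$ consists of the coefficients of the finite dimensional unitary representations $\pi$ such that
\begin{equation}\label{casimir}
\sum_{l=1}^r\Vert d\pi(\xi_l)v\Vert^2\leq\Lambda\Vert v\Vert^2\qquad\text{for all }v .
\end{equation}

We view $G$ as a group of unitary matrices and denote by $G_\C$ its complexification, with Lie algebra $\mathfrak g\oplus i\mathfrak g$. The elements of $\mathcal P_\Lambda$ extend to holomorphic functions on $G_\C$, which are polynomials in the entries of $g$ and $g^{-1}$. On $G_\C$, let $A_l$ and $B_l$ be the left invariant fields defined by $\xi_l$ and $i\xi_l$, and let
\[
V_l=\tfrac12(A_l-iB_l),\qquad\Dh=-\sum_{l=1}^rV_l^2 .
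\]
The $V_l$'s are holomorphic vector fields and commute with the $\bar V_k$'s. If $f$ is holomorphic, then $V_lf=A_lf$ and $\Dh f=\Delta f$.

Let $(g_s)_{s\geq0}$ be the left invariant diffusion on $G_\C$ which starts at the identity and has generator
\[
\sum_{l=1}^rV_l\bar V_l=\frac14\sum_{l=1}^r(A_l^2+B_l^2).
\]
Both $g_s$ and $g_s^{-1}$ solve linear stochastic differential equations, so they have moments of all orders, locally uniformly in $s$. Let $\mu_s$ be the law of $xg_s$, where $x$ is Haar distributed on $G$ and independent of $g_s$. Up to normalization this is the $G$-averaged heat kernel measure of \cite{H}.

In this section $\calS$ is the space of smooth functions on $G_\C$ each of whose iterated left invariant derivatives, including the function itself, is bounded by a polynomial in $\Vert g\Vert+\Vert g^{-1}\Vert$.

\subsection{The main theorem for compact groups}

\begin{myTheorem}\label{group}
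Let $2\leq p<\infty$ and $m=\lceil p/2\rceil$. For every $G$ as above and every $f\in\mathcal P_\Lambda$,
\begin{equation}\label{grouptube}
\Vert f\Vert_{L^p(\mu_s)}\leq e^{sm\Lambda/2}\,\Vert f\Vert_{L^p(G)},\qquad s\geq0 .
\end{equation}
Moreover
\[
\big\Vert\,|\nabla f|\,\big\Vert_{L^p(G)}\leq\sqrt{em\Lambda}\;\Vert f\Vert_{L^p(G)},\qquad
\Vert\Delta f\Vert_{L^p(G)}\leq C_p\,\Lambda\,\Vert f\Vert_{L^p(G)},
\]
where $C_p$ depends only on $p$.
\end{myTheorem}

We need an analogue of lemma \ref{flow}, and a bound for the growth at infinity.

\begin{myLemma}\label{groupflow}
Identity (\ref{flowEq}) holds on $G_\C$ for all $F\in\calS$.
\end{myLemma}

\begin{proof}
By It\^o's formula,
\begin{equation}\label{ito}
\frac d{ds}\int F\,d\mu_s=\sum_{l=1}^r\int V_l\bar V_lF\,d\mu_s .
\end{equation}
Let $k\in G$. The generator is invariant under conjugation by $k$, so $k^{-1}g_sk$ has the law of $g_s$. Since $xg_sk=(xk)(k^{-1}g_sk)$, the measure $\mu_s$ is invariant under right translation by $k$. Hence $\int A_lH\,d\mu_s=0$ for every $H\in\calS$. As $A_l=V_l+\bar V_l$, the choice $H=V_lF$ gives
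\[
-\int V_l^2F\,d\mu_s=\int V_l\bar V_lF\,d\mu_s .
\]
The choice $H=\bar V_lF$ gives the same equality for $\bar V_l^2$. We sum over $l$ and compare with (\ref{ito}).
\end{proof}

\begin{myLemma}\label{groupgrowth}
Let $f\in\mathcal P_\Lambda$ and let $m\geq1$ be an integer. Then
\[
\int|f|^{2m}\,d\mu_s\leq e^{sm^2\Lambda}\int_G|f|^{2m}.
\]
\end{myLemma}

\begin{proof}
If $\pi$ satisfies (\ref{casimir}), the triangle inequality shows that $\pi^{\otimes m}$ satisfies (\ref{casimir}) with $m^2\Lambda$ in place of $\Lambda$. So $h=f^m$ belongs to $\mathcal P_{m^2\Lambda}$. Write $h=\sum_\lambda h_\lambda$, where $\Delta h_\lambda=\lambda h_\lambda$ and $\lambda\leq m^2\Lambda$. Then $\Dh(h_\lambda\bar h)=\lambda h_\lambda\bar h$ on $G_\C$. By lemma \ref{groupflow},
\[
\int|h|^2\,d\mu_s=\sum_\lambda e^{s\lambda}\int_Gh_\lambda\bar h=\sum_\lambda e^{s\lambda}\int_G|h_\lambda|^2\leq e^{sm^2\Lambda}\int_G|h|^2 .
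\]
\end{proof}

\begin{proofof}{Theorem \ref{group}}
Since $p\leq2m$, H\"older's inequality and lemma \ref{groupgrowth} give
\[
\int|f|^p\,d\mu_s\leq Ke^{spm\Lambda/2},\qquad K=\Vert f\Vert_{L^{2m}(G)}^p .
\]
By lemma \ref{groupflow} we may apply lemma \ref{convex}, which proves (\ref{grouptube}).

Let $x\in G$. The function $V_lf$ is holomorphic, so $\E\,V_lf(xg_t)=A_lf(x)$ for all $t$. It\^o's formula and Jensen's inequality give
\[
\E|f(xg_s)|^2=|f(x)|^2+\int_0^s\sum_{l=1}^r\E|V_lf(xg_t)|^2\,dt\geq s\,|\nabla f(x)|^2 .
\]
Therefore $\sqrt s\,\Vert\,|\nabla f|\,\Vert_{L^p(G)}\leq\Vert f\Vert_{L^p(\mu_s)}$. The bound for the gradient follows from (\ref{grouptube}) with $s=1/(m\Lambda)$.

Formula (\ref{ito}) also holds for the $C^2$ function $|f|^p$. Differentiating the $p^{th}$ power of (\ref{grouptube}) at $s=0$, we get
\[
\int_G|f|^{p-2}|\nabla f|^2\leq\frac{2m}p\,\Lambda\int_G|f|^p\leq2\Lambda\int_G|f|^p .
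\]
The space $\mathcal P_\Lambda$ is invariant under $e^{t\Delta}$ for all real $t$. So the computation (\ref{decay}) yields
\[
\Vert e^{t\Delta}f\Vert_p\leq e^{2(p-1)\Lambda t}\,\Vert f\Vert_p,\qquad t\geq0 .
\]
By Stein's theorem on symmetric Markov semigroups \cite[chapter III]{S}, $\Vert\Delta e^{-t\Delta}\Vert_{L^p\to L^p}\leq C_p'/t$, where $C_p'$ depends only on $p$. We write $\Delta f=\Delta e^{-t\Delta}(e^{t\Delta}f)$ and take $t=1/(p\Lambda)$.
\end{proofof}

\subsection{Applications}

Theorem \ref{group} covers the tori of all dimensions. It also passes to the quotients $G/H$ by closed subgroups, with the quotient metric, because lifting a function to $G$ preserves its distribution, the length of its gradient and its Laplacian. The cube $\Omega_n$ is the product of $n$ copies of the sphere $S^0$; for spheres of positive dimension we get the following.

\begin{myCorollary}
Let $2\leq p<\infty$, $m=\lceil p/2\rceil$ and $k,n,d\geq1$.
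\begin{enumerate}
\item If $f$ is the restriction to $(S^k)^n$ of a polynomial of total degree at most $d$, then
\[
\big\Vert\,|\nabla f|\,\big\Vert_p\leq\sqrt{em\,d(d+k-1)}\;\Vert f\Vert_p ,
\]
where $\nabla$ is the gradient for the product of the unit spheres.
\item If $f$ is a polynomial of degree at most $d$ on $[-1,1]^n$, equipped with its uniform probability, then
\[
\Big\Vert\Big(\sum_{j=1}^n(1-x_j^2)\,|\partial_jf|^2\Big)^{\frac12}\Big\Vert_p\leq\sqrt{em\,d(d+1)}\;\Vert f\Vert_p .
\]
\end{enumerate}
\end{myCorollary}

\begin{proof}
The space $(S^k)^n$ is a quotient of $SO(k+1)^n$. The function $f$ is a sum of products of spherical harmonics of degrees $d_1,\dots,d_n$ with $\sum_jd_j\leq d$. The eigenvalue of such a product is $\sum_jd_j(d_j+k-1)\leq d(d+k-1)$, which proves 1. For 2, take $k=2$ and let $x_j$ be the first coordinate on the $j^{th}$ sphere. It is uniformly distributed on $[-1,1]$, and $|\nabla x_j|^2=1-x_j^2$.
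\end{proof}

\appendix

\section{\textbf{A refinement of theorem \ref{main}}}

The coordinates may be rotated by different angles. For $\mathbf s=(s_1,\dots,s_n)\in[0,\infty)^n$, let $\mu_{\mathbf s}$ be the law of $\big(X_j+\sqrt{e^{s_j}-1}\,W_j\big)_{j=1}^n$.

\begin{myTheorem}
Let $2\leq p<\infty$, and let $f=\sum_\alpha c_\alpha x^\alpha\neq0$ be a polynomial with coefficients in a complex Hilbert space. Then $\mathbf s\mapsto\log\Vert f\Vert_{L^p(\mu_{\mathbf s})}$ is convex on $[0,\infty)^n$, and
\[
\Vert f\Vert_{L^p(\mu_{\mathbf s})}\leq\exp\Big(\frac12\max_{c_\alpha\neq0}\sum_{j=1}^n\alpha_js_j\Big)\,\Vert f\Vert_{L^p(\gamma_n)} .
\]
\end{myTheorem}

\begin{proof}
Assume first that $f$ is scalar. Along a segment with direction $\lambda\in\R^n$, the proof of lemma \ref{flow} gives (\ref{flowEq}) for
\[
\Dh=\sum_{j=1}^n\lambda_j\big(\zeta_j\partial_j-\partial_j^2\big).
\]
This operator has the form required in section 3, with $V_l=\sqrt{\lambda_l}\,\partial_l$, the square root being possibly imaginary. So lemma \ref{convex} gives the convexity. On the ray $t\mapsto t\mathbf s$, the monomial $\zeta^\alpha$ has $L^p$ norm $O\big(\exp(\frac t2\sum_j\alpha_js_j)\big)$. The inequality follows from the second part of the same lemma.

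In general the coefficients span a finite dimensional space. If $\omega$ is a standard complex Gaussian vector in this space, then $\Gamma(1+\frac p2)\,\Vert v\Vert^p=\E|\langle v,\omega\rangle|^p$ for every $v$. We apply the scalar case to $\langle f,\omega\rangle$ and average in $\omega$, recalling that an average of log-convex functions is log-convex.
\end{proof}

\end{document}
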